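\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Question}[Theorem]{Question}
\newtheorem*{Exampleintro}{Example}

\newcommand{\A}{\mathbb A}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\q}{\mathfrak q}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gl}{Gl}
\DeclareMathOperator{\Der}{Der}

\begin{document}

\title{Fiberflat bundles are quotient schemes}
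\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brenner attached to each representation of a finite group $G\subseteq \Gl_d(K)$ a normal fiberflat bundle over $\A^d/G$ and showed that it determines the representation. We determine which bundles arise, and obtain an equivalence of categories for all finite groups in all characteristics. The key result is that every normal fiberflat bundle over a normal noetherian domain is the quotient of an equivariant vector bundle on a finite Galois cover. We also prove Brenner's conjecture that a reflexive fiberflat module over a regular local ring is free.
\end{abstract}

\keywords{Invariant theory, quotient scheme, fiberflat bundle, module of covariants, factorial closure}
\subjclass[2020]{13A50, 13C14, 14L30, 14J60}

\maketitle

\section*{Introduction}

Let $\beta:G\to \Gl_d(K)$ be a faithful representation of a finite group over a field $K$. Write $Y=\A^d=\Spec S$, $R=S^G$ and $X=\Spec R$. If $G$ is nonmodular and contains no reflections, the modules of covariants match the irreducible representations of $G$ with the indecomposable summands of the $R$-module $S$. For $d=2$ these are, locally at the vertex, all indecomposable maximal Cohen-Macaulay modules, see \cite{Herzog}, \cite{Auslander}, \cite{LW}. For a nonmodular reflection group, on the other hand, all modules of covariants are free.

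Brenner \cite{Brenner} proposed to attach to a representation $\rho$ of dimension $r$ the quotient scheme
\[ Z_\rho=(\A^d\times\A^r)/G\longrightarrow X .\]
This is a \emph{normal fiberflat bundle}: it is generically a vector bundle, the scalar multiplication extends, the addition extends to the normalization of $Z_\rho\times_XZ_\rho$, and all fibers have the same dimension. His main theorem \cite[Corollary 24.6]{Brenner} says that $Z_\rho$ determines $\rho$. The geometric side of that correspondence consists, by definition, of the schemes of the form $Z_\rho$. Which schemes these are is left open \cite[Remark 24.7]{Brenner}.

We answer this question. Our main result (Theorem \ref{main}) is that $\rho\mapsto Z_\rho$ is an equivalence between the following two categories, for every $G$ and every $K$.
\begin{enumerate}
\item Finite-dimensional representations of $G$ over $K$.
\item Conical admissible normal fiberflat bundles over $X$.
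\end{enumerate}
\emph{Conical} means that the scaling action of $\mathbb G_m$ on $X$ is lifted to the bundle so that it is trivial on the reduced fiber over the vertex. \emph{Admissible} is a condition in codimension one. If all reflections in $G$ have order invertible in $K$, it is purely numerical: the multiplicity of the fiber along each prime divisor of $X$ has to divide the ramification index of $Y\to X$ there. In general it says that the normalized pull-back to $Y$ has multiplicity one along each prime divisor. For nonmodular groups the $\mathbb G_m$-action is not needed near the vertex (Theorem \ref{nonmodular}).

\begin{Exampleintro}
Let the symmetric group $S_d$ permute the coordinates of $\A^d$, in any characteristic $\neq 2$. Then $X$ is an affine space. The representations of $S_d$ are equivalent to the conical normal fiberflat bundles on $X$ with multiplicity at most two along the discriminant and multiplicity one along all other prime divisors. In characteristic zero, the irreducible bundles of this kind are therefore indexed by the partitions of $d$.
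\end{Exampleintro}

The equivalence rests on two structure theorems. They involve no given group and hold in mixed characteristic as well.
\begin{enumerate}
\item Every normal fiberflat bundle over a normal noetherian domain is the quotient of an equivariant vector bundle on a finite Galois cover (Theorem \ref{uniformization}).
\item Over a regular ring, a normal fiberflat bundle which is a vector bundle in codimension one is a vector bundle (Theorem \ref{purity}).
\end{enumerate}

These theorems also settle several of the problems posed in \cite[Section 27]{Brenner}.
\begin{enumerate}
\item A reflexive fiberflat module over an excellent regular ring is projective (Corollary \ref{regularfree}). This is the conjecture of Remark 19.6 and Question 27.4.
\item Over a nonmodular invariant ring, a graded reflexive module is a module of covariants if and only if it is fiberflat (Corollary \ref{covariants}, Question 27.5).
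\item Indecomposable representations correspond to irreducible bundles, whether or not there are reflections (Corollary \ref{irreducible}, Question 27.9).
\item Over a strictly henselian singularity of equal characteristic zero, normal fiberflat bundles correspond to representations of the absolute Galois group of the quotient field (Theorem \ref{galois}). In this setting we answer Question 27.6 on finiteness and, in dimension at least three, Question 27.7 on the tangent bundle.
\end{enumerate}

The closest earlier results are in \cite{Brenner}. Corollary 19.4 there proves freeness under a bound on the number of generators. Theorem 26.4 writes a complex fiberflat bundle whose regular locus has finite fundamental group as a quotient of another fiberflat bundle, which is not shown to be a vector bundle. In rank one, our first structure theorem is close to the description of Seifert $\mathbb G_m$-bundles by $\mathbb Q$-divisors, see \cite[Theorem 7]{Kollar}, which goes back to Dolgachev, Pinkham and Demazure. Equivariant bundles on ramified covers are studied as orbifold, parabolic or ramified bundles in \cite{Biswas}, \cite{BBN}, \cite{KP}. There the orbifold structure is part of the data, whereas here it has to be produced. Building a finite cover from multisections is an old idea, used for quotients by Seshadri \cite{Seshadri}. Bundles on projective varieties that become trivial on a finite cover are treated in \cite{BdS}, \cite{AM}. The one deep input in our proof is the existence of big Cohen-Macaulay algebras \cite{HH}, \cite{Andre}.

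Section \ref{setting} fixes the definitions and Section \ref{lemmata} collects formal properties of pull-backs and quotients. The Galois cover is constructed in Section \ref{uniformizationsection}. Section \ref{multiplicities} analyzes points of codimension one, and Section \ref{regular} treats regular rings. The correspondence is proved in Section \ref{correspondence}. Sections \ref{modules} and \ref{galoissection} contain the applications to modules and to singularities, and Section \ref{questions} lists some questions.

\section{The setting}\label{setting}

Throughout, $R$ is a normal noetherian domain with quotient field $F$, and $X=\Spec R$. No base field is needed before Section \ref{correspondence}. An open subset is \emph{big} if it contains all points of codimension at most one.

A \emph{cover} of $X$ is a scheme $Y=\Spec S$, where $S$ is the integral closure of $R$ in a finite separable extension $L$ of $F$. It is finite over $X$. It is \emph{Galois} with group $G$ if $L/F$ is. A \emph{$G$-bundle} on $Y$ is then a vector bundle $E=\Spec\Sym_SP$, where $P$ is a finitely generated projective $S$-module with a semilinear action of $G$.

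Let $V$ be an $F$-vector space of dimension $r$. We view $\Sym_FV$ as the ring of polynomial functions on $V^*$. For a subring $A\subseteq\Sym_FV$, let $A^{[2]}\subseteq \Sym_F(V\oplus V)$ be the ring generated by the functions $g(u)$ and $g(v)$ of $(u,v)\in V^*\times V^*$, where $g\in A$.

\begin{Definition}
A \emph{normal fiberflat bundle} of rank $r$ over $X$ is a scheme $Z=\Spec A$, with $A\subseteq \Sym_FV$, such that the following hold.
\begin{itemize}
\item[(B1)] $A$ is a normal, graded, finitely generated $R$-subalgebra with $A_0=R$ and $FA=\Sym_FV$.
\item[(B2)] For every $f\in A$, the function $f(u+v)$ is integral over $A^{[2]}$.
\item[(B3)] All fibers of $Z\to X$ have dimension $r$.
\end{itemize}
\end{Definition}

This is \cite[Definitions 12.1 and 17.1]{Brenner} for a normal integral scheme $Z$, written in terms of rings. Condition (B1) encodes the generic vector bundle, the zero section and the scalar multiplication, and (B2) encodes the addition up to normalization. (A priori (B2) concerns only the component of $Z\times_XZ$ dominating $X$. By Theorem \ref{uniformization} and Lemma \ref{quotient} there is no other.) In (B3) only the upper bound is a condition, since $\dim_{\kappa(x)} A_n\otimes\kappa(x)$ is at least the rank of $A_n$.

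A \emph{morphism} $Z\to Z'$ of such bundles is a morphism over $X$ which is linear on the generic fibers, that is, an $F$-linear map $V'\to V$ carrying $A'$ into $A$. We say that $Z$ is a \emph{vector bundle at} $x\in X$ if, after localizing at $x$, the module $A_1$ is free and $A=\Sym A_1$. This is an open condition, because $A$ is finitely generated. The bundle is \emph{reflexive} if it is a vector bundle on a big open subset.

\begin{Example}
Let $R$ be a discrete valuation ring with uniformizer $\pi$. The algebra $R[w_1,w_2,w_1w_2/\pi]$ satisfies (B1) and (B3). Its closed fiber is a union of two planes, so by Lemma \ref{quotient} it is not the quotient of a vector bundle. Thus Theorem \ref{uniformization} needs (B2).
\end{Example}

We use three standard facts.
\begin{itemize}
\item[(I)] Let $S$ be the integral closure of $R$ in a normal algebraic extension $L/F$, possibly infinite or inseparable. Two homomorphisms from $S$ to a field which agree on $R$ differ by an $F$-automorphism of $L$ \cite[V, \S 2.3]{Bourbaki}.
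\item[(II)] The integral closure of a $\Z^n$-graded ring in a graded extension ring is graded. In particular, the normalization of a graded domain is graded \cite[\S 2.3]{SH}.
\item[(III)] Let $D\to D'$ be a graded homomorphism of finitely generated $\N$-graded algebras over a noetherian local ring $(O,\m)$, with $D_0=D'_0=O$. If $D'/(\m,D_+)D'$ has dimension zero, then $D_+D'$ contains $D'_n$ for all large $n$, and $D'$ is finite over $D$. This is Nakayama's lemma, applied in each degree.
\end{itemize}

\section{Some lemmata}\label{lemmata}

From now on $Z=\Spec A$ is a normal fiberflat bundle of rank $r$ over $X$. For a cover $Y=\Spec S$, let $A_S$ be the integral closure of $A$ in $\Sym_L(V\otimes_FL)$. We call $Z_Y=\Spec A_S$ the \emph{normalized pull-back}. For product actions, most of the next two lemmata is contained in \cite[Lemma 17.2, Theorem 23.4]{Brenner}.

\begin{Lemma}\label{pullback}
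\begin{enumerate}
\item $Z_Y$ is a normal fiberflat bundle over $Y$ and is finite over $Z$. Its formation is compatible with localizing $R$ and with towers of covers.
\item Where $Z$ is a vector bundle, $Z_Y=Y\times_XZ$.
\item If $Y$ is Galois with group $G$, then $G$ acts on $Z_Y$ with quotient $Z$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The ring $A_S$ is the normalization of $A$ in a finite separable extension of its quotient field, so it is finite over $A$. It is graded by (II), its part of degree zero is $S$, and it spans $\Sym_L(V\otimes L)$ over $L$. To get (B2), substitute $u+v$ into an integral equation of $f\in A_S$ over $A$ and apply (B2) to the coefficients. The fibers of $Z_Y$ are finite over those of $Z$, which gives (B3). The compatibilities are properties of integral closure.

(2) If $A=\Sym_RA_1$ with $A_1$ free, then $A\otimes_RS$ is already normal.

(3) The ring $(A_S)^G$ is the integral closure of $A$ in $\Sym_FV$, which is $A$.
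\end{proof}

\begin{Lemma}\label{quotient}
Let $Y$ be a Galois cover with group $G$. Then $E\mapsto E/G$ is a fully faithful functor from $G$-bundles on $Y$ to normal fiberflat bundles on $X$, and $(E/G)_Y=E$. A bundle $Z$ lies in the essential image if and only if $Z_Y$ is a vector bundle. In this case $Z\times_XZ$ and all geometric fibers of $Z$ are irreducible.
\end{Lemma}

\begin{proof}
Put $B=\Sym_SP$, $A=B^G$ and $V=(P\otimes_SL)^G$. Galois descent gives $V\otimes_FL=P\otimes_SL$, so $A=B\cap\Sym_FV$ and $FA=\Sym_FV$. The ring $A$ is normal and graded. Since $B$ is integral over $A$ and of finite type over $R$, the Artin--Tate lemma shows that $A$ is of finite type. Since $B$ is normal, $B=A_S$. For $f\in A$, the function $f(u+v)$ lies in $B^{[2]}$, which is integral over $A^{[2]}$. Finally $E\to E/G$ is finite and surjective, which gives (B3).

An $F$-linear map $V'\to V$ is the same as an equivariant $L$-linear map $P'\otimes L\to P\otimes L$. It carries $A'$ into $A$ if and only if it carries $B'$ into $B$, as one sees by passing to integral closures and to invariants. So the functor is fully faithful. The essential image is given by Lemma \ref{pullback}(3).

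By (I), $G$ permutes transitively the geometric points of $Y$ above a geometric point of $X$. Hence a geometric fiber of $Z=E/G$ is the image of a single geometric fiber of $E$, and $E\times_YE\to Z\times_XZ$ is surjective.
\end{proof}

For a domain $O\supseteq R$ with quotient field $Q(O)$, we identify the set of $O$-valued points of $Z$ with
\[ Z(O)=\{a\in V^*\otimes_FQ(O) : f(a)\in O \text{ for all } f\in A\}.\]

\begin{Lemma}\label{points}
If $O$ is normal, then $Z(O)$ is an $O$-submodule of $V^*\otimes_FQ(O)$. Moreover, $Z(R)$ contains a basis of $V^*$.
\end{Lemma}

\begin{proof}
Let $a,b\in Z(O)$ and $f\in A$. By (B2), $f(a+b)\in Q(O)$ is integral over $O$, so it lies in $O$. For homogeneous $f$ we have $f(ca)=c^{\deg f}f(a)$. This shows that $Z(O)$ is stable under scalars. As $A$ is generated by finitely many homogeneous elements of positive degree, it also shows that every vector of $V^*$ can be scaled into $Z(R)$.
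\end{proof}

\section{Uniformization}\label{uniformizationsection}

We construct a cover on which $Z$ becomes a vector bundle by finding a basis among the multisections of $Z$.

In the next three lemmata, $R$ is local with maximal ideal $\m\neq0$. Let $R^+$ be the integral closure of $R$ in an algebraic closure $\bar F$ of $F$. Fix a maximal ideal $\n$ of $R^+$. The field $k=R^+/\n$ is algebraically closed. Put $Z(k)=\Hom_R(A,k)$. There is a reduction map
\[ Z(R^+)\longrightarrow Z(k),\qquad a\longmapsto \bar a ,\]
where $\bar a(f)$ is the class of $f(a)$.

\begin{Lemma}\label{lifting}
The reduction map is surjective.
\end{Lemma}

\begin{proof}
By (B3), there are homogeneous $f_1,\dots,f_r\in A_+$ which form a system of parameters of $A/\m A$. By (III), $A$ is finite over $C=R[f_1,\dots,f_r]$. Since $A$ has transcendence degree $r$ over $R$, the ring $C$ is a polynomial ring. Hence it is normal, and going down holds for $C\subseteq A$.

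Let $z:A\to k$ be given. Choose $c_i\in R^+$ lifting $z(f_i)$, and let $\mathfrak p$ be the kernel of the $R$-algebra map $C\to R^+$, $f_i\mapsto c_i$. Then $\mathfrak p\subseteq\ker z$. By going down, there is a prime $\mathfrak P\subseteq \ker z$ of $A$ lying over $\mathfrak p$. The domain $A/\mathfrak P$ is an integral extension of $C/\mathfrak p$, hence of $R$. So we may embed it into $R^+$ over $R$. This gives a point $a\in Z(R^+)$.

As $R^+$ is integral over $A/\mathfrak P$ and $k$ is algebraically closed, $z$ extends to a homomorphism $z':R^+\to k$. By (I), $z'$ is the composite of an $F$-automorphism $\sigma$ of $\bar F$ with the residue map $R^+\to k$. Then $\sigma(a)$ reduces to $z$.
\end{proof}

Let
\[N=\{b\in Z(R^+): f(b)\in\n\text{ for all }f\in A_+\}\]
be the set of points which reduce into the zero section.

\begin{Lemma}\label{kernel}
For $a\in Z(R^+)$ and $b\in N$ we have $\overline{a+b}=\bar a$. The set $N$ is a submodule containing $\n Z(R^+)$, so that $Z(R^+)/N$ is a $k$-vector space.
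\end{Lemma}

\begin{proof}
Let $t$ be a variable and let $f\in A$. By (B2), the polynomial $f(a+tb)\in R^+[t]$ is integral over the ring generated by $R$ and the elements $g(a)$ and $t^{\deg g}g(b)$, for homogeneous $g\in A_+$. Since $g(b)\in\n$, the image of this ring in $k[t]$ lies in $k$. So the image of $f(a+tb)$ in $k[t]$ is integral over $k$, and is therefore constant. Comparing $t=0$ and $t=1$ gives the first claim.

In particular $N$ is closed under addition. The grading shows that $N$ is stable under scalars and contains $ca$ for $c\in\n$ and $a\in Z(R^+)$.
\end{proof}

\begin{Lemma}\label{basis}
There are $e_1,\dots,e_r\in Z(R^+)$ which are linearly independent in $Z(R^+)/N$ and lie in $V^*\otimes_FF^{\rm sep}$.
\end{Lemma}

\begin{proof}
Suppose that $e_1,\dots,e_j$ span $Z(R^+)/N$. By Lemma \ref{points}, $\sum t_ie_i$ is a point of $Z$ with values in the normal domain $R^+[t_1,\dots,t_j]$. Its reduction is a morphism $\A^j_k\to Z\times_X\Spec k$, which sends $(\bar c_i)$ to the reduction of $\sum c_ie_i$. By Lemmata \ref{lifting} and \ref{kernel}, this morphism is surjective on $k$-points. Hence $j\ge r$. So there exist $r$ independent elements.

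It remains to show that, when $F$ has characteristic $p>0$, every $e\in Z(R^+)$ is congruent modulo $N$ to a separable point. We use an Artin--Schreier type equation, as in \cite{Singh}. Let $a\in R^+$ and $0\ne h\in R$. Choose a power $q>1$ of $p$ with $a^q\in F^{\rm sep}$, and let $b$ be a root of the monic separable polynomial $t^q-h^qt-a^q$. Then $b\in R^+\cap F^{\rm sep}$ and $(b-a)^q=h^qb$. Hence $a-b\in hR^+$.

Now let $v_1,\dots,v_r\in Z(R)$ be a basis of $V^*$, and write $e=\sum(a_i/s)v_i$ with $a_i\in R^+$ and $0\neq s\in R$. Fix $0\neq\pi\in\m$. Choose $b_i\in R^+\cap F^{\rm sep}$ with $a_i-b_i=s\pi c_i$ and $c_i\in R^+$. Then
\[ \sum(b_i/s)v_i=e-\pi\sum c_iv_i \]
is separable, lies in $Z(R^+)$, and is congruent to $e$ modulo $N$.
\end{proof}

\begin{Theorem}\label{uniformization}
Let $Z$ be a normal fiberflat bundle over a normal noetherian domain $R$. Then there are a Galois cover $Y\to X$, with group $G$, and a $G$-bundle $E$ on $Y$ such that $Z\cong E/G$.
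\end{Theorem}

\begin{proof}
By Lemma \ref{quotient}, we need a Galois cover for which $Z_Y$ is a vector bundle.

Suppose first that $R$ is local. We may assume that it is not a field. Take $e_1,\dots,e_r$ as in Lemma \ref{basis}, and let $L\subseteq \bar F$ be a finite Galois extension of $F$ over which they are defined. Put $S=R^+\cap L$ and $\q=\n\cap S$. By Lemma \ref{points} we have a graded homomorphism
\[ \varphi:A\otimes_RS_\q\longrightarrow S_\q[t_1,\dots,t_r],\qquad f\longmapsto f\Big(\sum t_ie_i\Big).\]
Let $\mathfrak a$ be the ideal generated by $\varphi(A_+)$. If $(\bar c_i)\in k^r$ is a zero of $\mathfrak a$, then $\sum c_ie_i\in N$, so all $\bar c_i$ vanish. By (III), $\varphi$ is finite and $\mathfrak a$ contains all monomials of large degree.

A relation $\sum c_ie_i=0$ with $c_i\in L$ is a zero of $\mathfrak a$, so it is trivial. Hence the $e_i$ form a basis of $V^*\otimes L$, and $\varphi$ identifies $\Sym_L(V\otimes L)$ with $L[t_1,\dots,t_r]$. The subring $S_\q[t_1,\dots,t_r]$ is normal and finite over the image of $\varphi$. It is therefore equal to $A_S\otimes_SS_\q$. Thus $Z_Y$ is a vector bundle at $\q$. The Galois group acts on $Z_Y$ and permutes the maximal ideals of $S$ transitively, so $Z_Y$ is a vector bundle.

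For general $R$ and $x\in X$, the local case gives a Galois cover $Y_x$ of $X$ such that $Z_{Y_x}$ is a vector bundle at all points above $x$. As $Y_x\to X$ is closed, this remains true above an open neighborhood of $x$. Finitely many of these neighborhoods cover $X$. By Lemma \ref{pullback}, the compositum of the corresponding Galois extensions gives the required cover.
\end{proof}

\begin{Remark}
Two normal fiberflat bundles become vector bundles on a common Galois cover. One can form tensor products, duals, symmetric and exterior powers there and pass to the quotient. By Lemma \ref{pullback}, the result does not depend on the cover. For instance, $Z_\rho\otimes Z_\sigma=Z_{\rho\otimes\sigma}$. For normal fiberflat bundles, this supplies the multilinear operations asked for in \cite[Question 27.10]{Brenner}.
\end{Remark}

\section{Multiplicities}\label{multiplicities}

We show that the behavior of $Z$ at a point $x\in X$ of codimension one is controlled by a single number.

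By Theorem \ref{uniformization} and Lemma \ref{quotient}, the geometric fiber of $Z$ over $x$ is irreducible. The \emph{multiplicity} $m_x(Z)$ is the length of its local ring at the generic point. Let $\zeta$ be the generic point of the fiber $Z_x$, and let $\epsilon$ be the ramification index of the extension of discrete valuation rings $\cO_{X,x}\subseteq\cO_{Z,\zeta}$. Then
\[ m_x(Z)=\epsilon\,\iota ,\]
where $\iota$ is a power of the characteristic exponent of $\kappa(x)$, and $\iota=1$ if and only if $\kappa(\zeta)/\kappa(x)$ is separable \cite[\S 9.1]{BLR}.

\begin{Lemma}\label{multone}
$Z$ is a vector bundle at $x$ if and only if $m_x(Z)=1$.
\end{Lemma}

\begin{proof}
One direction is clear. Suppose that $m_x(Z)=1$. We may assume that $R$ is a discrete valuation ring with uniformizer $\pi$. Since $A$ is normal, $A/\pi A$ has no embedded primes. This persists under field extensions, so the closed fiber is geometrically reduced.

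Choose a cover for which $Z_Y$ is a vector bundle. The ring $S$ is a principal ideal domain and is faithfully flat over $R$. So $D=A\otimes_RS$ is a subring of $A_S$, the quotient $A_S/D$ is a torsion $S$-module, and $D/\varpi D$ is reduced for every prime element $\varpi$ of $S$.

If $D\ne A_S$, there are $f\in A_S\setminus D$ and a prime element $\varpi$ with $\varpi f\in D$. An integral equation for $f$ over $D$ shows that $\varpi f$ is nilpotent modulo $\varpi D$. Hence $\varpi f\in\varpi D$, a contradiction. So $A\otimes_RS=\Sym_S(A_1\otimes_RS)$. By faithful flatness $A=\Sym_RA_1$, and $A_1$ is free because it is torsion-free.
\end{proof}

Let $Y$ be a Galois cover and let $y\in Y$ lie above $x$. The inertia group $I_y$ consists of the elements that fix $y$ and act trivially on $\kappa(y)$. The cover is \emph{tame at $x$} if $|I_y|$ is invertible in $\kappa(x)$. In this case $\kappa(y)/\kappa(x)$ is separable and the ramification index is $e_x=|I_y|$. Moreover, for a uniformizer $\varpi$ at $y$, the character
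\[ \chi:I_y\longrightarrow\kappa(y)^\times,\qquad g\longmapsto g(\varpi)/\varpi ,\]
is injective \cite[I \S7, IV \S2]{Serre}. The next statement is a form of Abhyankar's lemma.

\begin{Lemma}\label{abhyankar}
Suppose that $Y$ is tame at $x$. Then $Z_Y$ is a vector bundle at $y$ if and only if $m_x(Z)$ divides $e_x$. In this case $m_x(Z)$ is the order of the image of $I_y$ in the automorphism group of the fiber $(Z_Y)_y$.
\end{Lemma}

\begin{proof}
Let $\xi$ be the generic point of $(Z_Y)_y$. It lies above $\zeta$. Its inertia group $J$ for the Galois cover $Z_Y\to Z$ is contained in $I_y$, so this cover is tame at $\zeta$. If $\epsilon'$ denotes the ramification index of $\cO_{Y,y}\subseteq\cO_{Z_Y,\xi}$, we get
\[ \epsilon' e_x=|J|\,\epsilon .\]
The extensions $\kappa(\xi)/\kappa(\zeta)$ and $\kappa(y)/\kappa(x)$ are finite and separable. Hence $\kappa(\xi)/\kappa(y)$ is separable if and only if $\kappa(\zeta)/\kappa(x)$ is.

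If $Z_Y$ is a vector bundle at $y$, then $\epsilon'=1$ and $\iota=1$. So $m_x(Z)=e_x/|J|$, and $J$ is the kernel of the action of $I_y$ on the fiber.

Conversely, suppose that $m_x(Z)$ divides $e_x$. Then $\iota=1$ and $\epsilon$ divides $e_x$. Let $\tau$ be a uniformizer at $\zeta$. By the displayed equation, $w=\varpi^{e_x/\epsilon}/\tau$ is a unit at $\xi$. For $g\in J$, the class of $g(w)/w$ in $\kappa(\xi)$ is $1$, and it also equals $\chi(g)^{e_x/\epsilon}$. As $\chi$ is injective, $|J|\le e_x/\epsilon$, whence $\epsilon'=1$. So $m_y(Z_Y)=1$, and Lemma \ref{multone} applies.
\end{proof}

\section{Regular rings}\label{regular}

To pass from codimension one to all points, we use the following consequence of the existence of big Cohen-Macaulay algebras. It is due to Hochster and Huneke \cite{HH} in equal characteristic and to Andr\'e \cite[Th\'eor\`eme 0.7.2]{Andre} in general.
\begin{itemize}
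\item[(IV)] If $R$ is a regular local ring and $S$ is a finite extension ring of $R$, then there is an $S$-algebra which is faithfully flat over $R$.
\end{itemize}

\begin{Theorem}\label{purity}
For a normal fiberflat bundle $Z$ over a regular domain $R$, the following are equivalent.
\begin{enumerate}
\item $Z$ is a vector bundle.
\item $Z$ is reflexive.
\item $m_x(Z)=1$ for all points $x$ of codimension one.
\end{enumerate}
\end{Theorem}

\begin{proof}
Clearly (1) implies (2), and (2) is equivalent to (3) by Lemma \ref{multone}. Assume (2), and let $U$ be the big open set on which $Z$ is a vector bundle. We may assume that $R$ is local. By Theorem \ref{uniformization}, $A=(\Sym_SP)^G$ for some Galois cover, and $P$ is free because $S$ is semilocal. Put $M=A_1=P\cap V$.

The preimage $U'$ of $U$ in $Y$ is big, by going down. By Lemma \ref{pullback}(2), the map $M\otimes_RS\to P$ is an isomorphism on $U'$. A section of $\widetilde M$ over $U$ is an element of $V$ which lies in $\Gamma(U',\widetilde P)=P$. Hence $M=\Gamma(U,\widetilde M)$.

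Let $C$ be an $S$-algebra which is faithfully flat over $R$, and let $U_C\subseteq\Spec C$ be the preimage of $U$. The morphism $U_C\to U$ factors through $U'$, so the pull-back of $\widetilde M$ to $U_C$ is trivial of rank $r$. Flat base change for global sections, applied twice, gives
\[ M\otimes_RC=\Gamma(U_C,\widetilde{M\otimes_RC})\cong\Gamma(U_C,\cO)^r=(\Gamma(U,\cO_X)\otimes_RC)^r=C^r .\]
By faithful flatness, $M$ is free. Now $M\otimes_RS\to P$ is a map of free modules which is bijective on the big open set $U'$, so it is bijective. Therefore $A=(\Sym_RM\otimes_RS)^G=\Sym_RM$.
\end{proof}

\begin{Definition}
Let $Y\to X$ be a Galois cover. A normal fiberflat bundle $Z$ is \emph{admissible} for $Y$ if $m_y(Z_Y)=1$ for all points $y\in Y$ of codimension one.
\end{Definition}

\begin{Theorem}\label{equivalence}
Let $Y\to X$ be a Galois cover with group $G$, and suppose that $Y$ is regular. Then $E\mapsto E/G$ is an equivalence from the category of $G$-bundles on $Y$ to the category of admissible normal fiberflat bundles on $X$. If $Y$ is tame at all points $x\in X$ of codimension one, then $Z$ is admissible if and only if $m_x(Z)$ divides $e_x$ for all such $x$.
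\end{Theorem}

\begin{proof}
By Theorem \ref{purity}, $Z$ is admissible if and only if $Z_Y$ is a vector bundle. So Lemma \ref{quotient} gives the equivalence. The last statement follows from Lemmata \ref{multone} and \ref{abhyankar}.
\end{proof}

\section{Correspondence}\label{correspondence}

We return to a finite group $G\subseteq\Gl_d(K)$, with $Y=\A^d=\Spec S$ and $R=S^G$. Let $\m\subseteq R$ be the ideal of the vertex. For a representation $\rho$ with dual space $W$ we have $Z_\rho=\Spec(S\otimes_K\Sym W)^G$. Admissibility refers to the cover $Y$.

An element $g\ne1$ lies in the inertia group of a prime divisor of $Y$ exactly when that divisor is the fixed space of $g$, so that $g$ is a reflection. Suppose that all reflections in $G$ have order invertible in $K$, as is the case when $G$ is nonmodular or small. Then $Y$ is tame in codimension one, and $Z$ is admissible if and only if the following two conditions hold.
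\begin{enumerate}
\item Along the image of each mirror hyperplane $H$, the multiplicity of $Z$ divides the order of the pointwise stabilizer of $H$.
\item Along every other prime divisor of $X$, the multiplicity is one.
\end{enumerate}

\begin{Definition}
A \emph{weighting} of $Z=\Spec A$ is a second $\Z$-grading of the ring $A$, by \emph{weights}, for which each $A_n$ is a graded subgroup and which is the usual grading on $A_0=R$. A \emph{conical} bundle is a bundle with a weighting such that all homogeneous elements of nonzero weight are nilpotent modulo $\m A$. Morphisms of conical bundles are required to preserve weights.
\end{Definition}

Thus a weighting lifts the scaling action of $\mathbb G_m$ on $X$ to $Z$, and it is conical if the action on the reduced fiber over the vertex is trivial.

\begin{Lemma}\label{weights}
A weighting of $Z$ extends uniquely to a grading of $A_S$ that induces the usual grading on $S$. It is compatible with the grading by degree. It is preserved by $G$ and by the maps induced by weight-preserving morphisms of bundles.
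\end{Lemma}

\begin{proof}
The ring $A\otimes_RS$ is bigraded by degree and weight. The domain $\Sym_L(V\otimes L)$ is a localization of it. So the kernel of the map to this domain is a minimal prime, and is therefore bihomogeneous. The image $D$ is a bigraded domain with normalization $A_S$, and (II) gives the extension.

For any such extension, $A_S/D$ is a graded torsion $S$-module. So every homogeneous element of $A_S$ is multiplied into $D$ by a nonzero homogeneous element of $S$. This reduces the remaining claims to $D$, where they are clear.
\end{proof}

\begin{Theorem}\label{main}
Let $K$ be any field and let $G\subseteq\Gl_d(K)$ be any finite group. Then $\rho\mapsto Z_\rho$ is an equivalence from the category of finite-dimensional representations of $G$ over $K$ to the category of conical admissible normal fiberflat bundles over $\A^d/G$.
\end{Theorem}

\begin{proof}
The bundle $Z_\rho=\Spec A$ is admissible by Theorem \ref{equivalence}. We weight $B=S\otimes\Sym W$, and hence $A=B^G$, by the degree in $S$. An element of $A$ of positive weight lies in $S_+B\subseteq\sqrt{\m B}$. Since $B$ is integral over $A$, we have $\sqrt{\m B}\cap A=\sqrt{\m A}$. So $Z_\rho$ is conical.

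By Lemmata \ref{quotient} and \ref{weights}, a morphism $Z_\rho\to Z_{\rho'}$ of conical bundles is the same as an equivariant $S$-linear map $S\otimes W'\to S\otimes W$ which preserves weights. Such a map is the same as an equivariant $K$-linear map $W'\to W$. So the functor is fully faithful.

Now let $Z=\Spec A$ be conical and admissible. By Theorem \ref{equivalence} and Lemma \ref{weights}, $A=B^G$ with $B=\Sym_SP$. Here $P$ is a graded projective, hence graded free, $S$-module on which $G$ acts preserving weights. The domain
\[ B/S_+B=\Sym_K(P/S_+P) \]
is integral over the image of $A$. Homogeneous elements of $A$ of nonzero weight become nilpotent in it, hence zero. So the image of $A$ lies in weight zero.

Let $w\in P/S_+P$ have weight $j\neq0$, and take an integral equation of degree $n$ for $w$ over this image. Its component of weight $nj$ reads $w^n=0$, so $w=0$. Hence $P$ has a basis of weight zero. If $W$ denotes the part of $P$ of weight zero, then $P=S\otimes_KW$ equivariantly. So $Z\cong Z_\rho$, where $\rho$ is dual to $W$.
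\end{proof}

In the nonmodular case, the usual averaging argument lets us weaken the condition on the weighting, or drop it locally.

\begin{Theorem}\label{nonmodular}
Suppose that $|G|$ is invertible in $K$, and let $Z$ be a normal fiberflat bundle over $\A^d/G$.
\begin{enumerate}
\item If $Z$ is admissible, then there is a representation $\rho$, unique up to isomorphism, such that $Z\cong Z_\rho$ over an open neighborhood of the vertex.
\item $Z$ is globally isomorphic to some $Z_\rho$ if and only if it is admissible and possesses a weighting.
\end{enumerate}
\end{Theorem}

\begin{proof}
(1) Write $Z=(\Spec\Sym_SP)/G$ by Theorem \ref{equivalence}, and put $W=P/S_+P$. Averaging gives an equivariant $K$-linear section $W\to P$. The induced equivariant map $S\otimes_KW\to P$ of projective modules is an isomorphism at the origin. The locus where it is not an isomorphism is closed, and its image in $X$ is closed and misses the vertex. This proves existence. For uniqueness, note that $\rho$ is the action of $G$ on the fiber of $Z_Y$ over the origin.

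(2) If $Z$ is weighted, the section can be chosen to preserve weights. Then $S\otimes_KW\to P$ is an isomorphism by the graded Nakayama lemma. The converse is part of Theorem \ref{main}.
\end{proof}

\begin{Example}
Let $\Z/(\ell)$ act on $\A^1$ through a primitive $\ell$th root of unity in $K$, with quotient $\Spec K[t]$. The rank one bundle $\Spec K[t,b,c]/(tb-c^n)$, with $\deg c=1$ and $\deg b=n$, has multiplicity $n$ at the origin. It has a weighting in which $c$ has weight $0$ and $b$ has weight $-\ell$. So it comes from a representation of $\Z/(\ell)$ if and only if $n$ divides $\ell$. This explains \cite[Example 23.8]{Brenner}.
\end{Example}

\begin{Remark}\label{serreproblem}
The weighting in Theorem \ref{nonmodular}(2) cannot be omitted. Certain finite groups, dihedral groups among them, have complex representation spaces which carry an algebraic $G$-bundle that is not a product with a representation \cite{MP}, \cite{Masuda}. Such a bundle stays nontrivial when it is pulled back along the projection from a larger representation space, so we may take the action to be faithful and small. By Theorem \ref{equivalence}, its quotient is admissible and is not isomorphic to any $Z_\rho$.
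\end{Remark}

Call a normal fiberflat bundle of positive rank \emph{irreducible} if it is not isomorphic to the normalization of $Z_1\times_XZ_2$ for normal fiberflat bundles $Z_1,Z_2$ of positive rank. This is \cite[Definition 25.1]{Brenner} without the reflexivity assumptions.

\begin{Corollary}\label{irreducible}
For every finite $G\subseteq\Gl_d(K)$, the bundle $Z_\rho$ is irreducible if and only if $\rho$ is indecomposable.
\end{Corollary}

\begin{proof}
If $\rho=\rho_1\oplus\rho_2$, then $Z_\rho$ is the normalization of $Z_{\rho_1}\times_XZ_{\rho_2}$ by \cite[Theorem 8.3]{Brenner}.

Conversely, suppose that $Z_\rho$ is the normalization of $Z_1\times_XZ_2$, with factors of positive rank. The map $(v_1,v_2)\mapsto(v_1,0)$ on the generic fiber preserves the ring generated by the functions on $Z_1$ and $Z_2$, and hence its integral closure. So it is an idempotent endomorphism of $Z_\rho$. By Lemma \ref{quotient}, it comes from an equivariant idempotent endomorphism of $\A^d\times\A^r$. The rank of an idempotent is constant on the connected base, and here it lies strictly between $0$ and $r$. Its restriction to the fiber over the origin decomposes $\rho$.
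\end{proof}

\section{Fiberflat modules}\label{modules}

In this section $R$ is an excellent normal domain and $M$ is a finitely generated reflexive $R$-module of rank $r$. The \emph{factorial closure} of $M$ is
\[ \cA(M)=\bigoplus_{n\in\N}(\Sym^nM)^{**}.\]
If $M$ is locally free on a big open set $U$, then $\cA(M)$ is the ring of functions on the vector bundle $(\Spec\Sym M)|_U$. The module is \emph{fiberflat} if, for some such $U$, this vector bundle is the restriction of a fiberflat bundle over $X$, which need not be normal \cite[Definition 18.2]{Brenner}. This notion only sees the reflexive hull of a module, which is why we assume $M$ to be reflexive.

The following variant of \cite[Lemma 18.7]{Brenner} uses no linear structure on the extension.

\begin{Lemma}\label{closure}
Let $Z'$ be an affine $X$-scheme of finite type whose fibers have dimension at most $r$. Suppose that $Z'|_U=(\Spec\Sym M)|_U$ for a big open set $U$ on which $M$ is locally free. Then the normalization of the closure of $Z'|_U$ in $Z'$ is $\Spec\cA(M)$, and it is finite over $Z'$.
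\end{Lemma}

\begin{proof}
The normalization $\widetilde Z$ is finite over $Z'$ by excellence. For $z\in\widetilde Z$ above $x\in X$, the dimension formula \cite[Theorem 15.6]{Matsumura} gives
\[ \dim\cO_{\widetilde Z,z}=\dim\cO_{X,x}+r-\operatorname{trdeg}_{\kappa(x)}\kappa(z)\ \ge\ \dim\cO_{X,x}.\]
So the preimage of $U$ is big in the normal affine scheme $\widetilde Z$, and the two have the same ring of functions.
\end{proof}

\begin{Theorem}\label{moduletheorem}
The following are equivalent.
\begin{enumerate}
\item $M$ is fiberflat.
\item $\cA(M)$ is a finitely generated $R$-algebra, and all its fibers have dimension at most $r$.
\item $\Spec\cA(M)$ is a normal fiberflat bundle.
\item There is a Galois cover $\Spec S\to X$ such that the reflexive hull of the $S$-module $M\otimes_RS$ is projective.
\end{enumerate}
\end{Theorem}

\begin{proof}
Lemma \ref{closure} shows that (1) implies (2).

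Assume (2). Then $Z=\Spec\cA(M)$ satisfies (B1) and (B3). Lemma \ref{closure}, applied to $Z\times_XZ$ and $M\oplus M$, shows that $\cA(M\oplus M)$ is integral over $\cA(M)^{[2]}$. For $f\in\cA(M)$, the function $f(u+v)$ lies in $\cA(M\oplus M)$. This gives (B2), and hence (3).

Assume (3). Theorem \ref{uniformization} gives a Galois cover with $Z_Y=\Spec\Sym_SP$ and $P$ projective. By Lemma \ref{pullback}(2), $P$ agrees with $M\otimes_RS$ on a big open set. So $P$ is its reflexive hull, which proves (4).

Assume (4). The reflexive hull defines a $G$-bundle $E$. By Lemma \ref{quotient}, $E/G$ is a normal fiberflat bundle. It equals $\Spec\Sym M$ where $M$ is locally free. This proves (1).
\end{proof}

\begin{Corollary}\label{regularfree}
A finitely generated reflexive module over an excellent regular domain is fiberflat if and only if it is projective.
\end{Corollary}

\begin{proof}
If $M$ is fiberflat, then $\Spec\cA(M)$ is a reflexive normal fiberflat bundle. By Theorem \ref{purity}, $M=\cA(M)_1$ is projective. The converse is clear.
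\end{proof}

\begin{Corollary}\label{covariants}
Let $G\subseteq\Gl_d(K)$ be finite and nonmodular, let $R=S^G$ be its invariant ring, and let $M$ be a finitely generated reflexive $R$-module.
\begin{enumerate}
\item $M$ is fiberflat if and only if it is a direct summand of $S^n$ for some $n$. In particular, fiberflat reflexive modules are maximal Cohen-Macaulay.
\item If $M$ is graded, then it is fiberflat if and only if it is isomorphic, as an $R$-module, to a module of covariants $(S\otimes_KW)^G$.
\end{enumerate}
\end{Corollary}

\begin{proof}
Let $M$ be fiberflat. All multiplicities of $Z=\Spec\cA(M)$ are one, so $Z$ is admissible. By Theorem \ref{equivalence}, $M=P^G$ for a projective $S$-module $P$. Averaging shows that $M$ is a summand of $P$, and hence of some $S^n$. If $M$ is graded, then $Z$ has a weighting. So $Z\cong Z_\rho$ by Theorem \ref{nonmodular}, and $M\cong(S\otimes W)^G$.

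Modules of covariants are summands of some $S^n$. So it remains to check condition (4) of Theorem \ref{moduletheorem} for such summands, and it suffices to do so for $S$ itself. Let $H\subseteq G$ be the normal subgroup generated by the reflections, and put $S'=S^H$. By the theorem of Chevalley, Shephard, Todd and Serre, $S$ is a free $S'$-module. The inertia groups in codimension one of the Galois cover $\Spec S'\to X$ are the images in $G/H$ of those of $Y\to X$, so they are trivial. This cover is therefore \'etale over a big open set, and the reflexive hull of $S'\otimes_RS'$ is $(S')^{|G/H|}$. Hence the reflexive hull of $S\otimes_RS'$ over $S'$ is free.
\end{proof}

The grading in (2) is needed. For a small group, the reflexive hull of $P^G\otimes_RS$ is $P$, so the bundles of Remark \ref{serreproblem} give fiberflat modules $P^G$ which are not modules of covariants.

\section{Galois groups and fundamental groups}\label{galoissection}

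We now let the group vary and classify all normal fiberflat bundles over a singularity. In this section $R$ is a henselian local normal noetherian domain. We assume that it contains an algebraically closed field $K$ of characteristic zero which maps onto its residue field. Put $\Pi=\operatorname{Gal}(\bar F/F)$. Representations of profinite groups are understood to be finite-dimensional over $K$ and to have open kernel.

A representation $\rho$ of $\Pi$ factors through the group $G$ of some Galois cover $Y$. The bundle $Z_\rho=(Y\times_K\A^r)/G$ does not depend on the choice of $Y$.

\begin{Theorem}\label{galois}
The map $\rho\mapsto Z_\rho$ is a bijection from the isomorphism classes of representations of $\Pi$ to the isomorphism classes of normal fiberflat bundles over $X$. Irreducible representations correspond to irreducible bundles. At a point $x$ of codimension one, $m_x(Z_\rho)$ is the order of the image under $\rho$ of an inertia group above $x$.
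\end{Theorem}

\begin{proof}
Given $Z$, write $Z=(\Spec\Sym_SP)/G$ by Theorem \ref{uniformization}. As $R$ is henselian, $S$ is local, say with maximal ideal $\n$, and its residue field is $K$. Choose an equivariant section of $P\to W=P/\n P$. By Nakayama's lemma it induces an isomorphism $S\otimes_KW\to P$. So $Z\cong Z_\rho$ for the dual $\rho$ of $W$.

If $Z_\rho\cong Z_\sigma$, choose a cover through whose group both representations factor. Comparing the closed fibers of the normalized pull-backs gives $\rho\cong\sigma$. The proof of Corollary \ref{irreducible} applies with the closed point in place of the origin. The multiplicities are given by Lemma \ref{abhyankar}.
\end{proof}

\begin{Corollary}\label{fundamental}
Suppose in addition that $R$ is excellent. Then the isomorphism classes of reflexive fiberflat $R$-modules correspond bijectively to those of the representations of the \'etale fundamental group $\pi_1(X_{\rm reg})$. There are only finitely many indecomposable reflexive fiberflat modules if and only if $\pi_1(X_{\rm reg})$ is finite.
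\end{Corollary}

\begin{proof}
By Lemma \ref{closure} and Theorem \ref{moduletheorem}, $M\mapsto\Spec\cA(M)$ identifies reflexive fiberflat modules with reflexive normal fiberflat bundles. By Lemma \ref{multone} and Theorem \ref{galois}, $Z_\rho$ is reflexive if and only if $\rho$ is trivial on all inertia groups in codimension one. By the Zariski--Nagata purity theorem, this means that $\rho$ factors through $\pi_1(X_{\rm reg})$.

The module attached to $\rho$ is $(S\otimes W)^G$. This is additive in $\rho$, and summands of fiberflat modules are fiberflat by Theorem \ref{moduletheorem}(4). So indecomposable modules correspond to irreducible representations. The kernels of the irreducible representations of a profinite group are open and have trivial intersection. Hence there are finitely many such representations if and only if the group is finite.
\end{proof}

\begin{Corollary}\label{tangent}
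Let $R$ be the henselization of a normal complex variety of dimension at least three at an isolated singular point. Then the tangent module $\Der_{\mathbb C}(R)$ is fiberflat if and only if $R$ is a quotient singularity.
\end{Corollary}

\begin{proof}
If a cover $\Spec S\to X$ is \'etale in codimension one, then $\Der_{\mathbb C}(S)$ is the reflexive hull of $\Der_{\mathbb C}(R)\otimes_RS$. A quotient singularity has such a Galois cover with $S$ regular, so its tangent module is fiberflat; compare \cite[Corollary 18.4]{Brenner}.

Conversely, suppose that $\Der_{\mathbb C}(R)$ is fiberflat. By Corollary \ref{fundamental}, there is a Galois cover, \'etale over the punctured spectrum, for which $\Der_{\mathbb C}(S)$ is free. The ring $S$ is again the henselization of a normal complex variety at a point, and it is regular outside that point. By \cite{Flenner}, a normal complex variety with locally free tangent sheaf whose singular locus has codimension at least three is smooth. So $S$ is regular.
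\end{proof}

In dimension two, the statement of Corollary \ref{tangent} would imply the Lipman--Zariski conjecture for surfaces, to which a counterexample has been announced in \cite{OpenAI}.

\section{Questions}\label{questions}

We end with three problems which our arguments leave open.

\begin{Question}
If $G$ contains reflections of order divisible by the characteristic, Theorem \ref{main} holds, but admissibility is tested after pulling back to $\A^d$. Which invariants of $Z$ along a divisor replace the multiplicity in this case?
\end{Question}

\begin{Question}
Theorem \ref{uniformization} holds in every characteristic. What takes the place of Theorem \ref{galois} in positive and in mixed characteristic, where equivariant bundles over a local ring need not come from representations?
\end{Question}

\begin{Question}
Let $M$ be a nonfree reflexive module of rank $r$ over an excellent regular local ring, and suppose that $\cA(M)$ is finitely generated. By Theorem \ref{moduletheorem} and Corollary \ref{regularfree}, some fiber of $\cA(M)$ has dimension greater than $r$. Is there a better lower bound in terms of the codimension of the nonfree locus?
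\end{Question}

\end{document}
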